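# Regular solutions of the Yang-Baxter equation with colours conserved modulo two

Claude

*Autonomous unpublished manuscript*

### N-state systems

**Abstract.** In the eight-vertex model each of the two colours is conserved modulo two. For $N$ colours, the same rule allows $3N^2-2N$ weights. We solve the additive Yang-Baxter equation for these models for every $N\ge3$, assuming only that the solution is regular and that no exchange weight vanishes identically. No further symmetry is imposed, and any of the weights that violate the ice rule may be zero. The solutions form eight families. For $N\geq5$ there are only three: a family of Hecke type, the rational $O(N)$ solution, and a triangular polynomial solution that appears to be new. Elliptic weights occur in exactly one family for $N=3$ and two for $N=4$. The derivation uses no computer algebra.

## 1. The Yang-Baxter equation

The Yang-Baxter equation (YBE) expresses the factorization of scattering [1, 3] and guarantees that the transfer matrices of a vertex model commute [2]. Let $V=\mathbb C^N$, let $P$ be the permutation of $V\otimes V$ and put $\check R=PR$. The additive YBE is

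$$\check R_{12}(u)\check R_{23}(w)\check R_{12}(v)=\check R_{23}(v)\check R_{12}(w)\check R_{23}(u),\qquad w=u+v. \tag{1}$$

A solution is *regular* if it is holomorphic near $u=0$ and $\check R(0)=I$. Its *mirror image* $P\check RP$ and its transpose are then regular solutions too.

Every regular solution has the *unitarity* property $\check R(u)\check R(-u)=\rho(u)I$. Indeed, for $X(u)=\check R(u)\check R(-u)$, equation (1) at $w=0$ reads $X(u)\otimes I=I\otimes X(-u)$. Applied to both $u$ and $-u$, this shows that $X$ acts trivially on each factor.

We call the basis states of $V$ *colours*. The general matrix that conserves each colour modulo two is

$$\check R|ij\rangle=c_{ij}|ij\rangle+b_{ij}|ji\rangle\quad(i\ne j),\qquad \check R|kk\rangle=\sum_j d_{jk}|jj\rangle . \tag{2}$$

We write $a_i=d_{ii}=c_{ii}$ and $D=(d_{jk})$. The $b_{ij}$ are the *exchange weights*, and the $d_{jk}$ with $j\neq k$ are the *pair weights*. For $N=2,3,4$, the shape (2) has 8, 21 and 40 vertices.

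Two solutions will be called *equivalent* if they are related by the following operations:

- multiplication by a scalar function, rescaling of $u$, permutation of the colours, and transposition;
- *similarity*: $d_{jk}\to(\lambda_j/\lambda_k)d_{jk}$;
- *gauge*: $c_{ij}\to e^{(\mu_j-\mu_i)u}c_{ij}$, provided that $\mu_j=\mu_k$ whenever $d_{jk}\not\equiv0$;
- *sign change*: $(b_{ij},b_{ji})\to(-b_{ij},-b_{ji})$ for a pair of colours.

The last three preserve the component equations listed in Section 2.1.

## 2. The differential Yang-Baxter equations

The two-state problem is well understood. After the work of Sogo et al. [5] and of Khachatryan and Sedrakyan [6], Vieira [4] classified the regular solutions (2) with $N=2$ by differentiating the YBE at the regular point. We borrow this method. All regular $4\times4$ solutions were later listed in [7, 8].

For $N=3$ there are classifications under an ice rule: the fifteen-vertex models in [9], and nineteen-vertex models with extra symmetries in [10, 11]. For arbitrary $N$, Martin and Rowell [12] classified the *constant* solutions without pair weights. Particular spectral solutions of the shape (2) are due to Zamolodchikov and Zamolodchikov [3], Perk and Schultz [13], Fateev [14] and, very recently, Motegi [15]. To our knowledge, no completeness result for this shape was available for any $N>2$.

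We shall prove the following.

> **Classification.** Let $N\ge3$. Every regular solution of (1) of the shape (2) in which no $b_{ij}$ vanishes identically is equivalent to a member of one of the eight families of Table 1. Conversely, all these matrices solve (1).

Sections 2–4 derive the families, and Appendix A proves the converse.

### 2.1 The functional equations

For distinct $i,j,k$, the components $\langle kij|\cdot|ijk\rangle$ and $\langle jki|\cdot|ijk\rangle$ of (1) give

$$b_{jk}(w)b_{ik}(u)=b_{jk}(u)b_{ik}(w),\qquad b_{ij}(v)b_{ik}(w)=b_{ij}(w)b_{ik}(v).$$

Since $N\geq3$, all exchange weights are therefore proportional to one function $b(u)=u^m(1+O(u))$, with $m\geq1$. From now on we divide $\check R$ by $b(u)$, so that the exchange weights are non-zero constants $\beta_{ij}$. Put

$$B_{ij}=\beta_{ij}\beta_{ji},\qquad t_{ij}=\beta_{ij}/\beta_{ji},\qquad\text{so that}\qquad \beta_{ij}^2=t_{ij}B_{ij}.$$

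The other components are obtained by applying (2) three times. For distinct $i,j,k$:

$$\begin{aligned}
Y_1\ \ \langle jik|\cdot|ijk\rangle:&\quad c_{jk}(u)c_{ik}(v)=c_{ij}(v)c_{jk}(w)+c_{ji}(u)c_{ik}(w),\\
Y_2\ \ \langle ijk|\cdot|ijk\rangle:&\quad c_{ij}(u)c_{ij}(v)c_{jk}(w)-c_{jk}(u)c_{jk}(v)c_{ij}(w)=(B_{jk}-B_{ij})c_{ik}(w),\\
Y_3\ \ \langle jij|\cdot|kik\rangle:&\quad (t_{ji}-t_{ki})\,d_{jk}(w)=0 .
\end{aligned}$$

For $j,k\ne i$, with $[\,\cdot\,]$ equal to 1 if the enclosed statement holds and to 0 otherwise:

$$\begin{aligned}
Y_4\ \ \langle jij|\cdot|jij\rangle:&\quad c_{ji}(u)c_{ji}(v)c_{ij}(w)=c_{ij}(u)c_{ij}(v)c_{ji}(w),\\
Y_5\ \ \langle jji|\cdot|kik\rangle:&\quad d_{jk}(w)c_{ji}(v)-d_{jk}(u)c_{ki}(v)+[j=k]\,c_{ik}(u)c_{ki}(w)=t_{ki}d_{ji}(u)d_{ik}(w),\\
Y_6\ \ \langle ijj|\cdot|kki\rangle:&\quad (\beta_{ji}^2-\beta_{ki}^2)d_{jk}(v)=c_{ki}(u)d_{ji}(v)d_{ik}(w)-c_{ij}(u)d_{ji}(w)d_{ik}(v),\\
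Y_7\ \ \langle iii|\cdot|kik\rangle:&\quad t_{ik}\big(c_{ki}(v)d_{ik}(u)-a_i(v)d_{ik}(w)\big)=c_{ik}(u)d_{ik}(v)-a_i(u)d_{ik}(w).
\end{aligned}$$

For $k\ne i$ and any $j$:

$$\begin{aligned}
Y_8\ \ \langle jji|\cdot|kki\rangle:&\quad \sum_l d_{jl}(u)c_{li}(w)d_{lk}(v)=c_{ki}(u)d_{jk}(w)c_{ji}(v)+[j=k]B_{ik}c_{ki}(w)+[j=i]\beta_{ki}^2d_{ik}(v),\\
Y_9\ \ \langle iii|\cdot|iii\rangle:&\quad \sum_l d_{il}(u)c_{li}(w)d_{li}(v)=\sum_l d_{il}(v)c_{il}(w)d_{li}(u).
\end{aligned}$$

Mirroring reverses the three sites, and transposition interchanges bra and ket. Every non-trivial component of (1) is thus one of $Y_1,\dots,Y_9$ or an image of one under these operations.

The most singular terms of $Y_1$ give $w^m=u^m+v^m$, so $m=1$. Hence, for different indices, we can write

$$c_{ij}=\frac1u+\gamma_{ij}+O(u),\qquad a_i=\frac1u+\alpha_i+O(u),\qquad d_{jk}=\delta_{jk}+O(u),$$

and we set $p_{jk}=\delta_{jk}\delta_{kj}$. In this normalization, rescaling acts as $\check R(u)\to\lambda\check R(\lambda u)$.

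### 2.2 The differential equations

Unitarity gives $c_{ji}(u)=-c_{ij}(-u)$, and $Y_4$ says that $c_{ij}/c_{ji}$ is an exponential. Therefore

$$c_{ij}=e^{\gamma_{ij}u}f_{ij},\qquad \gamma_{ji}=-\gamma_{ij},\qquad f_{ij}=f_{ji}\ \text{ is odd},$$

and the rest of unitarity reads

$$D(u)D(-u)=\rho(u)I,\qquad \rho=B_{ij}-f_{ij}^2\quad\text{for all }i\neq j. \tag{3}$$

Let $\sigma=\sigma_{ijk}=\gamma_{ij}+\gamma_{jk}+\gamma_{ki}$. As $u\to0$, equation $Y_1$ becomes $f_{ik}'=\sigma f_{ik}-e^{\sigma u}f_{ij}f_{jk}$. Interchanging $i$ and $k$ reverses the sign of $\sigma$, so

$$\sigma f_{ik}=\sinh(\sigma u)f_{ij}f_{jk},\qquad f_{ik}'=-\cosh(\sigma u)f_{ij}f_{jk}. \tag{4}$$

Next let $v\to0$ in $Y_5$ and in its mirror image. For $j=k$ we get

$$a_j'=t_{ji}d_{ij}d_{ji}-f_{ij}^2=t_{ij}d_{ij}d_{ji}-f_{ij}^2. \tag{5}$$

Thus $a_j=a+\alpha_j$ with a common function $a=1/u+O(u)$. Also, $t_{ij}=\pm1$ whenever $d_{ij}d_{ji}\not\equiv0$. For distinct $i,j,k$ we get, with both choices of sign,

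$$d_{jk}'\pm(\gamma_{ji}-\gamma_{ki})d_{jk}=t_{ki}^{\pm1}d_{ji}d_{ik}. \tag{6}$$

For $j\neq k$, write $j\to k$ if $d_{jk}\not\equiv0$, and say that $j,k$ are *linked* if $j\to k$ or $k\to j$. A *chain* $j\to i\to k$ will always involve three distinct colours.

If there is such a chain, then $j\to k$ by (6), so the three colours are mutually linked. Then $Y_3$ gives

$$t_{ji}=t_{ki}=t_{ik}^{-1}=t_{jk}^{-1}=t_{kj}=t_{ij}, \tag{7}$$

so all six ratios equal a common sign. The two right-hand sides of (6) therefore agree, whether or not there is a chain. Their sum and difference, together with $Y_3$, yield the two rules on which the classification rests:

$$d_{jk}'=t_{ki}\,d_{ji}d_{ik}\quad\text{for every }i\ne j,k, \tag{8}$$

$$j,k\text{ linked}\ \Longrightarrow\ t_{ji}=t_{ki}\ \text{ and }\ \gamma_{ji}=\gamma_{ki}\quad\text{for every }i\neq j,k. \tag{9}$$

The solutions now branch according to whether all pair weights are constant.

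## 3. Solutions with constant pair weights

By (8), there are no chains here. Call $\{j,k\}$ a *doublet* if $p_{jk}\ne0$. A colour in a doublet is linked only to its partner, so any triple of colours contains at most one doublet.

By (5), all pairs other than doublets have the same function $f_{ij}=f$, while a doublet has $f_{jk}^2=f^2+t_{jk}p_{jk}$. For a given triple there are two possibilities:

- If $\sigma\ne0$, then (4) shows that its three functions all equal $\sigma/\sinh\sigma u$. The triple contains no doublet.
- If $\sigma=0$, label the triple so that $f_{ij}=f_{ik}=f$, and put $\omega^2=t_{jk}p_{jk}$. Then $f_{jk}'=\omega^2-f_{jk}^2$, so $f_{jk}=\omega\coth\omega u$ and $f=\omega/\sinh\omega u$.

In either case $f=\omega/\sinh\omega u$ for a constant $\omega$, which we rescale to 0 or 1. By (5),

$$a=C(u):=\omega\coth\omega u\qquad(C=1/u\ \text{ if }\omega=0).$$

A triple without a doublet has $\sigma=\pm\omega$. A doublet requires $\omega=1$ and $p_{jk}=t_{jk}=\pm1$, and all its triples have $\sigma=0$. For linked $j,k$, rule (9) gives $\sigma_{ijk}=\gamma_{jk}$. Hence $\gamma_{jk}=0$ on doublets and $\gamma_{jk}=\pm\omega$ on the other links.

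### 3.1 The first case $\omega=0$

All $\sigma_{ijk}$ vanish, so $\gamma_{ij}=\mu_i-\mu_j$ for some numbers $\mu_i$. These agree on linked colours, so a gauge transformation removes all $\gamma_{ij}$. We number the colours so that each connected component of the graph of links is an interval.

### 3.2 The second case $\omega=1$

The graph of links has no cycles. Suppose that $o,k,\dots,l$ were one. The links of $o$ to $k$ and $l$ give $\gamma_{ol}=\gamma_{kl}=-\gamma_{lk}=-\gamma_{ok}$. The links along $k,\dots,l$ give $\gamma_{ol}=\gamma_{ok}$. This is impossible, since $\gamma_{ok}=\pm1$.

Some colour $o$ is therefore linked to at most one other. We define a gauge as follows.

- If $o$ is unlinked or lies in a doublet, put $\mu=1$ on $o$ and on its partner, if any.
- Otherwise $o$ is linked to a single colour $k$, and we put $\mu_o=\gamma_{ko}=\pm1$.
- For all remaining colours put $\mu_i=\gamma_{io}$.

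By (9), $\mu$ agrees on linked colours. For remaining colours $i,j$, the gauge replaces $\gamma_{io}$ by $\mu_o$ and $\gamma_{ij}$ by $\sigma_{ijo}$. Using (9) for the partner of $o$, we conclude that now $\gamma_{ij}=\pm1$ for every pair other than a doublet.

Since $\sigma$ is gauge invariant and never equals $\pm3$, the relation $\gamma_{ij}=1$ linearly orders the doublets and the other colours. We can thus number the colours so that $\gamma_{ij}=1$ for $i<j$, except inside doublets. By (9), linked colours are then consecutive.

### 3.3 The Hecke solutions

In both cases $c_{ij}=C+\gamma_{ij}$, so

$$\check R(u)=C(u)\,I+S, \tag{10}$$

where $S$ is the constant matrix with entries $\alpha_i,\beta_{ij},\gamma_{ij},\delta_{ij}$. Unitarity makes $S^2$ a scalar $\Delta^2$, that is,

$$B_{ij}=\Delta^2-\gamma_{ij}^2,\qquad \alpha_j^2=\Delta^2-\sum_{l\ne j}p_{jl},\qquad(\alpha_j+\alpha_k)\delta_{jk}=0. \tag{11}$$

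In particular $\Delta^2\ne\omega^2$. Equation $Y_7$ becomes

$$\delta_{jk}\big(t_{jk}(\alpha_j+\gamma_{jk})-(\alpha_j-\gamma_{jk})\big)=0. \tag{12}$$

Consider a connected component that is not a doublet. As there are no chains, each of its colours only emits or only receives arrows. By (11), $\alpha$ has one value on the emitters and the opposite value on the receivers. Equation (12) fixes $t$ on the links, and (9) extends this value to the whole component. On a doublet, (12) forces $t_{jk}=1$ or $\alpha_j=0$. Between two components, $t_{ij}$ is constant by (9).

We arrive at the family $\mathrm H_N$. Choose $\omega\in\{0,1\}$ and $\Delta^2\ne\omega^2$, and divide $\{1,\dots,N\}$ into intervals, called *cells*, of the following kinds.

1. A *plain cell* is split into two subsets $X$ and $Y$, one of which may be empty. For $\theta=\Delta$ or $\theta=-\Delta$, it has $\alpha=\theta$ on $X$, $\alpha=-\theta$ on $Y$, and
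$$t_{ij}=\frac{\theta-\omega}{\theta+\omega}\quad\text{for }i<j\text{ in the cell}.$$
The $\delta_{jk}$ with $j\in X$ and $k\in Y$ are arbitrary, except that for $\omega=1$ they vanish unless $|j-k|=1$.
2. An *ordinary doublet*, allowed for $\omega=1$ and $\Delta\neq0$, has $t_{jk}=p_{jk}=1$, $\alpha_k=-\alpha_j$ and $\alpha_j^2=\Delta^2-1$.
3. An *exceptional doublet*, allowed for $\omega=1$ and $\Delta^2=-1$, has $t_{jk}=p_{jk}=-1$ and $\alpha_j=\alpha_k=0$.

All other $\delta_{jk}$ vanish. We have $\gamma_{ij}=0$ in doublets, $\gamma_{ij}=\omega$ for all other $i<j$, and $B_{ij}=\Delta^2-\gamma_{ij}^2$. For $i<j$ in different cells, $t_{ij}$ is an arbitrary non-zero number depending only on the two cells.

The form (10) is the usual Baxterization [16] of a Hecke matrix, and the cells are assembled as in the gluing construction of Majid and Markl [17]. Cells of one colour give the Perk-Schultz solutions [13]. The two kinds of doublet are trigonometric members of the families 8V3 and 8V2 of [4].

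## 4. Solutions with non-constant pair weights

System (8) is autonomous and polynomial. Its solution is not constant, so $d_{jk}'(0)\ne0$ for some $j\neq k$. Every other colour $i$ then lies on a chain $j\to i\to k$. On each of these triples, (7) shows that all ratios equal the sign $t=t_{jk}$, and the same computation with (9) shows that all $\gamma$ vanish. Since $j$ is linked to every colour, (9) extends both conclusions to all pairs.

The constant term of the $(j,k)$ entry of (3), combined with (8), is

$$(\alpha_j+\alpha_k)\delta_{jk}=\big(2-t(N-2)\big)\,d_{jk}'(0).$$

Suppose that $t=-1$. Then $Y_7$ and its transpose at $u=v=0$ give $\alpha_j\delta_{jk}=\alpha_k\delta_{jk}=-d_{jk}'(0)$. It follows that $(N+2)d_{jk}'(0)=0$, a contradiction. Hence $t=1$, and for all distinct $i,j,k$,

$$c_{ij}=f_{ij},\qquad\beta_{ij}=\beta_{ji},\qquad f_{jk}'=-f_{ji}f_{ik},\qquad d_{jk}'=d_{ji}d_{ik},\qquad a'=d_{ij}d_{ji}-f_{ij}^2, \tag{13}$$

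$$(\alpha_j+\alpha_k)\delta_{jk}=(4-N)\,\delta_{ji}\delta_{ik}. \tag{14}$$

Put $T=p_{12}+p_{13}+p_{23}$. The constant terms of (13) show that the coefficient of $u$ is $T/3$ in $a$, and $(p_{ij}-T/3)/2$ in $f_{ij}$. The constant term of the $(m,m)$ entry of (3) then gives, for every colour $m$,

$$\beta_{ij}^2=p_{ij}+\alpha_m^2+\sum_{l\ne m}p_{ml}-T. \tag{15}$$

Let us find the possible shapes of $D$. By (13), one chain $j\to i\to k$ implies both $j\to k$ and $j\to m\to k$ for all $m\ne j,k$. Number the colours so that $d_{1N}$ is not constant, and call $2,\dots,N-1$ the *middle* colours. Then $1\to N$, and $1\to m\to N$ for every middle $m$. There are three possibilities.

- If there are no other arrows, we call $D$ *triangular*.
- If $N\to1$, the chains generate all arrows, and we call $D$ *complete*.
- Otherwise there is another arrow, but no middle colour satisfies both $m\to1$ and $N\to m$.

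Consider the last possibility. For $N=3$, the extra arrow is $2\to1$ or $3\to2$, and these are equivalent under transposition and relabelling. For $N\ge4$ and distinct middle colours $m,m'$, the chains $m\to1\to m'$, $m\to m'\to N$ and $m\to N\to m'$ show that

$$m\to1\iff m\to m'\iff N\to m'.$$

These arrows are present for some $m,m'$. A third middle colour $m''$ would then satisfy both $N\to m''$ and $m''\to1$, so $N=4$.

Thus the last possibility occurs only for $N=3,4$. Up to equivalence, $d_{jk}$ then vanishes exactly when $j\in\{3,4\}$ and $k\in\{1,2\}$. We call this shape *block triangular*.

### 4.1 The first case: triangular $D$

By (13), all $f_{ij}$ coincide, so $f_{ij}=a=1/u$. The weights $d_{1m}$ and $d_{mN}$ are constant, and their product $d_{1N}'$ does not depend on $m$.

Equations (14) and (15) give $\alpha_1=\alpha_N=-\alpha_m$ and $\beta_{ij}^2=\alpha_1^2$. By rescaling, sign changes and a similarity, we set $\alpha_1=\beta_{ij}=d_{1m}=d_{mN}=1$. Then (14) gives $2\delta_{1N}=4-N$. In terms of the matrix units $E_{jk}$, we obtain the solution $\mathrm Q_N$:

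$$\check R=\frac Iu+P+\sum_{m=2}^{N-1}\big(E_{1m}\otimes E_{1m}+E_{mN}\otimes E_{mN}-2E_{mm}\otimes E_{mm}\big)+\Big(u+2-\frac N2\Big)E_{1N}\otimes E_{1N}. \tag{16}$$

It has no free parameters, and $u\check R$ is a quadratic polynomial. For $N=2$, the formula gives one of the rational seven-vertex matrices of [4]. We have not found it in the literature for $N\ge3$.

### 4.2 The second case: complete $D$ with $N\ge5$

We begin with a step that holds for complete $D$ and any $N\geq 3$. By $Y_6$ with $j=k$, the ratios $r_{jk}=d_{jk}/d_{kj}$ are constant. By (13), they satisfy $r_{jk}=r_{ji}r_{ik}$. The similarity with $\lambda_1=1$ and $\lambda_j^2=r_{1j}$ therefore makes $D$ symmetric.

Comparing two expressions for each of $d_{13}'$, $d_{24}'$ and $d_{14}'$ gives

$$d_{12}d_{23}=d_{14}d_{43},\qquad d_{21}d_{14}=d_{23}d_{34},\qquad d_{12}d_{24}=d_{13}d_{34}. \tag{17}$$

The first two imply $d_{12}^2=d_{34}^2$, and the same holds for any two disjoint pairs. For $N\ge5$, two overlapping pairs are both disjoint from a third. So all pair weights agree up to sign.

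A similarity by signs makes all $d_{1j}$ with $j\ne1$ equal. The equation $d_{1k}'=d_{1j}d_{jk}$ then makes the other pair weights equal to each other, and a choice of $\lambda_1=\pm1$ makes them all equal. Their common value satisfies $d'=d^2$, so $d=-1/(u+\kappa)$.

Now (13)–(15) give

$$f_{ij}=\frac1u,\qquad a=\frac1u-\frac1{u+\kappa}+\frac1\kappa,\qquad \alpha_j=\frac{N-4}{2\kappa},\qquad \beta_{ij}=\pm\frac{N-2}{2\kappa}.$$

After rescaling and sign changes we obtain the solution $\mathrm O_N$:

$$\check R=\frac Iu+P-\frac1{u+N/2-1}\sum_{j,k}E_{jk}\otimes E_{jk}. \tag{18}$$

This is the $O(N)$-invariant solution of [3].

### 4.3 The remaining cases $N=3$ and $N=4$

Put $\epsilon=1$ if $D$ is complete and $\epsilon=0$ if it is block triangular. For $\epsilon=1$ we make $D$ symmetric as above. For $\epsilon=0$, the pair weights inside the diagonal blocks are constant by (13), and a similarity makes these blocks symmetric.

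For $N=4$, (17) and a choice of $\lambda_4=\pm1$ then give $d_{12}=d_{34}$, $d_{14}=d_{23}$ and $d_{13}=d_{24}$. Accordingly, we assign to the unordered pairs of colours the classes

$$n(23)=n(14)=1,\qquad n(13)=n(24)=2,\qquad n(12)=n(34)=3,$$

omitting the colour 4 when $N=3$. By (13), the weights are

$$c_{jk}=f_{n(jk)},\qquad d_{jk}=\begin{cases}\epsilon\, g_{n(jk)},& j\in\{3,4\},\ k\in\{1,2\},\\ g_{n(jk)},&\text{otherwise},\end{cases}\qquad a_j=a+\alpha_j, \tag{19}$$

where

$$g_1'=g_2g_3,\qquad g_2'=g_1g_3,\qquad g_3'=\epsilon g_1g_2,\qquad g_n(0)=x_n,\qquad a'=g_3^2-f_3^2. \tag{20}$$

At most one $x_n$ vanishes, since otherwise the $g_n$ would be constant. For $\epsilon=0$ we have $x_3\ne0$.

Put $(p_1,p_2,p_3)=(\epsilon x_1^2,\epsilon x_2^2,x_3^2)$ and $e_n=T/3-p_n$. By (3) and (15), the function $\wp=f_n^2+e_n$ does not depend on $n$. By (13), it satisfies $\wp'^2=4\prod_n(\wp-e_n)$. So it is the Weierstrass function with roots $e_n$, possibly degenerate, and

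$$f_n=\sqrt{\wp-e_n}=\frac1u+O(u). \tag{21}$$

For $\epsilon=0$ we may rescale to $x_3=1$, and everything is elementary:

$$f_1=f_2=\frac1{\sinh u},\qquad f_3=a=\coth u,$$
$$g_1=x_1\cosh u+x_2\sinh u,\qquad g_2=x_2\cosh u+x_1\sinh u,\qquad g_3=1.$$

For $\epsilon=1$ and distinct $e_n$, closed expressions are given in (25). It remains to find $\alpha_j$ and $\beta_{ij}$ from (14) and (15). In the formulas below, the parameters must be such that no $\beta_{ij}$ vanishes.

#### 4.3.1 The subcase $N=3$

If one $x_n$ vanished, (14) would force a second to vanish. Hence $x_1x_2x_3\neq0$ and

$$\alpha_2+\alpha_3=\frac{x_2x_3}{x_1},\qquad \alpha_1+\alpha_3=\frac{x_1x_3}{x_2},\qquad \alpha_1+\alpha_2=\epsilon\frac{x_1x_2}{x_3},\qquad \beta_{ij}^2=\alpha_k^2, \tag{22}$$

where $k$ is the third colour.

For $\epsilon=1$ this is the family 3E, with two free parameters after rescaling. It corresponds to Fateev's 21-vertex model [14]. For $\epsilon=0$ it is the family 3T. A similarity sets $x_2=1$, which leaves one parameter.

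#### 4.3.2 The subcase $N=4$ with $x_1x_2x_3\ne0$

Here (14) gives $\alpha_j+\alpha_k=0$ for all $j\neq k$. Therefore

$$\alpha_j=0,\qquad \beta_{ij}^2=p_{n(ij)}. \tag{23}$$

Since $\beta_{ij}\ne0$, we must have $\epsilon=1$. This is the family 4E1, with two free parameters after rescaling.

With $\beta_{ij}=-x_{n(ij)}$, its Hamiltonian is $\sum_{j<k}x_{n(jk)}L_{jk}\otimes L_{jk}$, where $L_{jk}=E_{jk}-E_{kj}$. Under $so(4)=sl(2)\oplus sl(2)$, this describes two identical decoupled XYZ chains.

#### 4.3.3 The subcase $N=4$ with $x_1x_2x_3=0$

After relabelling we may assume $x_1=0$; for $\epsilon=0$ it suffices to interchange the colours 3 and 4. Then

$$(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(\alpha,-\alpha,-\alpha,\alpha),\qquad \beta_{ij}^2=\alpha^2+p_{n(ij)}, \tag{24}$$

where $\alpha$ is free.

For $\epsilon=1$ this is the family 4E2, with two free parameters after rescaling. The braid form of Motegi's graded solution [15] has forty non-zero weights, with one class of pair weights odd in $u$, so it belongs to this family. For $\epsilon=0$ we get the family 4T, in which $x_2=x_3=1$ and only $\alpha$ remains.

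## 5. Conclusions and generalizations

We have classified, for every $N\ge3$, the regular additive solutions that conserve each colour modulo two and have non-zero exchange weights. They are collected in Table 1.

| Family | $N$ | Pair weights | Functions | Definition |
|---|---|---|---|---|
| $\mathrm H_N$ | $\ge3$ | constant | rational or trigonometric | Section 3.3 |
| $\mathrm Q_N$ | $\ge3$ | triangular | rational | (16) |
| $\mathrm O_N$ | $\ge5$ | complete | rational | (18) |
| 3E | 3 | complete | elliptic | (19)–(22), $\epsilon=1$ |
| 3T | 3 | block triangular | trigonometric | (19)–(22), $\epsilon=0$ |
| 4E1 | 4 | complete | elliptic | (19)–(21), (23), $\epsilon=1$ |
| 4E2 | 4 | complete | elliptic | (19)–(21), (24), $x_1=0$, $\epsilon=1$ |
| 4T | 4 | block triangular | trigonometric | (19)–(21), (24), $x_1=0$, $\epsilon=0$ |

**Table 1.** The eight families. The elliptic ones include their degenerations; in particular, $x_1=x_2=x_3$ in 3E and 4E1 gives the $O(3)$ and $O(4)$ solutions.

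Within this class, elliptic solutions stop at $N=4$. If all $3N^2-2N$ weights are non-zero, there is one family for $N=3$, there are two for $N=4$, and for every $N\ge5$ the $O(N)$ solution is unique up to equivalence.

We have not treated solutions in which some exchange weights vanish, such as the analogues of the five-vertex and unusual six-vertex models of [4]. Nor have we treated the non-additive YBE. Both are natural continuations.

## Appendices

## A. Verification of the solutions

The matrix (18) is known to solve (1) [3]. For the others we check $Y_1,\dots,Y_9$. This suffices, because each class checked below is closed under mirroring and transposition, up to relabelling.

### A.1 The family $\mathrm H_N$

Put $s=C(u)+C(v)$. The addition formula for $C$ gives, for any constant $y$,

$$(C(u)+y)(C(v)+y)=s\,(C(w)+y)+y^2-\omega^2 .$$

With it, $Y_1$ reduces to $\gamma_{ij}\gamma_{jk}+\gamma_{jk}\gamma_{ki}+\gamma_{ki}\gamma_{ij}=-\omega^2$, which holds for every triple. The left side of $Y_2$ then becomes $(\gamma_{ij}^2-\gamma_{jk}^2)c_{ik}(w)$, as required.

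Equation $Y_4$ holds because $c_{ij}/c_{ji}=e^{2\gamma_{ij}u}$, and $Y_7$ is (12). For $j=k$, equation $Y_5$ reduces to $\omega^2-\gamma_{ij}^2=t_{ji}p_{ij}$, which holds. The other instances of $Y_5$, and all of $Y_3$, $Y_6$ and $Y_9$, follow from (9), the absence of chains, and $p_{ij}\gamma_{ij}=0$.

Using (11), the difference between the two sides of $Y_8$ is as follows.

- For distinct $i,j,k$ it is $\delta_{jk}(\omega^2-\gamma_{ji}^2)$. This vanishes, since $\{i,j\}$ is not a doublet when $j$ is linked to $k$.
- For $j=k$ it is zero if $\{i,j\}$ is not a doublet. Otherwise it is $\alpha_j(1-p_{ij})$, which vanishes for both kinds of doublet.
- For $j=i$ it is $\delta_{ik}(\alpha_i^2+2\alpha_i\gamma_{ik}+\omega^2-\beta_{ki}^2)$. If $\delta_{ik}\neq0$, then $\beta_{ki}^2=(\alpha_i+\gamma_{ik})^2$ in a plain cell, and $\beta_{ki}^2=t_{ki}\Delta^2=\alpha_i^2+1$ in a doublet. So this also vanishes.

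### A.2 The solution $\mathrm Q_N$

All equations except $Y_8$ are immediate from $c_{ij}=1/u$, the linearity of the pair weights, and the fact that $d_{ji}d_{ik}=[j=1,k=N]$ for $j,k\ne i$.

Write $D=I/u+D_0+uE$, with $E=E_{1N}$. Then $D_0^2=I+2E$, $D_0E=ED_0=E$ and $E^2=0$. Hence

$$D(u)D(v)=\frac w{uv}D(w)+I+wE .$$

Since $c_{li}(w)=1/w+[l=i]\alpha_i$, the difference between the two sides of $Y_8$ is

$$[j=1,k=N]+\alpha_id_{ji}(u)d_{ik}(v)\quad(j\ne i),\qquad [i=1,k=N]-\alpha_i\frac{d_{ik}(w)-d_{ik}(v)}u\quad(j=i).$$

Both vanish, because $\alpha_1=1$ and $\alpha_m=-1$ for middle $m$.

### A.3 The families with $N=3$ and $N=4$

Regard $\epsilon$ as a complex parameter. The equations contain $\beta_{ij}$ only through $\beta_{ij}^2$, and all Laurent coefficients at the origin depend continuously on the parameters. It is therefore enough to treat $\epsilon\neq0$ and distinct $p_n$. The similarity $\lambda_1=\lambda_2=\sqrt\epsilon$, $\lambda_3=\lambda_4=1$ then reduces us to $\epsilon=1$.

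Let $\Lambda$ be the period lattice of $\wp$. The $f_n$ are odd meromorphic functions with simple poles on $\Lambda$. Under translation by $\Lambda$, they are multiplied by the three non-trivial characters $\chi_n:\Lambda\to\{\pm1\}$ [18]. With $\chi_4=1$, the function $f_{n(jk)}$ has character $\chi_j\chi_k$.

Choose $\kappa$ with $\wp(\kappa)=T/3$, so that $f_n(\kappa)^2=x_n^2$. The points $\pm\kappa+\Lambda$ realize all choices of signs, so we can assume $f_n(\kappa)=-x_n$. Then (20) gives

$$g_n(u)=-f_n(u+\kappa),\qquad a(u)=\zeta(u)-\zeta(u+\kappa)+\zeta(\kappa), \tag{25}$$

where $\zeta$ is the Weierstrass zeta function. In particular, for all $i,j$, including $i=j$,

$$c_{ij}(u)=d_{ij}(-\kappa-u). \tag{26}$$

**Addition formulas.** For $\{l,m,n\}=\{1,2,3\}$ and $z=\xi+\eta=\xi'+\eta'$,

$$f_l(\xi)f_m(\eta)=f_n(\xi)f_m(z)+f_n(\eta)f_l(z),$$
$$f_l(\xi)f_l(\eta)f_m(z)-f_m(\xi)f_m(\eta)f_l(z)=(e_l-e_m)f_n(z),$$
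$$f_n(\xi)f_n(\eta)-f_n(\xi')f_n(\eta')=f_n(z)\big(\zeta(\xi)+\zeta(\eta)-\zeta(\xi')-\zeta(\eta')\big).$$

In the first two, the difference of the sides has a non-trivial character in $\xi$ and no poles, so it vanishes. In the third, at fixed $z$ and $\xi'$, the difference is elliptic in $\xi$, has no poles and vanishes at $\xi=\xi'$.

Since $B_{ij}+e_{n(ij)}$ does not depend on the pair, these formulas give the following equations.

- The first, at $(\xi,\eta)=(u,v)$ and $(u+\kappa,v)$, gives $Y_1$ and the case $j\ne k$ of $Y_5$.
- The second, at $(u,v)$ and $(-u,w+\kappa)$, gives $Y_2$ and the case $j\ne k$ of $Y_6$.
- The third, at $(\xi,\eta,\xi',\eta')=(w,-u,w+\kappa,-u-\kappa)$ and $(v,u+\kappa,u,v+\kappa)$, gives the case $j=k$ of $Y_5$, and $Y_7$.

Equations $Y_3$, $Y_4$, $Y_9$ and the case $j=k$ of $Y_6$ hold by symmetry. Only $Y_8$ remains, and for it we first prove (3).

**Unitarity.** Put $M(u)=D(u)D(-u)$. Suppose first that $x_1x_2x_3\ne0$, so that $2\kappa\notin\Lambda$. Temporarily choose the $\alpha_j$ so that the columns of the symmetric matrix $D(\kappa)$ sum to zero.

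Every entry of $D$ has residue $-1$ at $-\kappa$, so $M$ has no poles at $\pm\kappa$. At the origin, $M=-I/u^2+O(1)$. Since $M_{jk}$ has character $\chi_j\chi_k$, the matrix $M+\wp I$ is constant and diagonal.

In particular $M$ is even, so it commutes with $D(u)$. As no entry of $D$ vanishes identically, $M$ is a scalar. Its constant term at the origin now reproduces (14) and (15). The solution of (14) is unique, so our $\alpha_j$ are those of (22) or (23), and (3) holds.

Now let $N=4$ and $x_1=0$, and let $D^\circ$ be the matrix with all $\alpha_j=0$. By continuity, $D^\circ(u)D^\circ(-u)=(p_n-f_n^2)I$. By (20), $g_1$ and $a$ are odd, while $g_2$ and $g_3$ are even. Thus $D^\circ(-u)=-ZD^\circ(u)Z$, where $Z=\mathrm{diag}(1,-1,-1,1)$. For $D=D^\circ+\alpha Z$ the cross terms in $M$ cancel, and $M=(\alpha^2+p_n-f_n^2)I$. This is (3) for (24).

**Equation $Y_8$.** Fix a generic $u$. As functions of $v$, both sides have the non-trivial character $\chi_i\chi_k$. Their poles are simple and lie at four points modulo $\Lambda$. Using (26), the residues are:

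| $v$ | Left side | Right side |
|---|---|---|
| $0$ | $d_{jk}(u)c_{ki}(u)$ | $c_{ki}(u)d_{jk}(u)$ |
| $-u$ | $M_{jk}(u)$ | $[j=k]\,\big(B_{ik}-f_{ik}(u)^2\big)$ |
| $-\kappa$ | $-M_{ji}(u)$ | $-[j=i]\,\big(B_{ik}-f_{ik}(u)^2\big)$ |
| $-u-\kappa$ | $-d_{ji}(u)c_{ik}(u)$ | $-c_{ki}(u)d_{ji}(u)$ |

They agree by (3), so the two sides are equal. This completes the proof of the classification.

## B. Hamiltonians

For each matrix of Table 1, $u\check R(u)$ is regular. Its derivative at zero is the local Hamiltonian

$$h|ij\rangle=\gamma_{ij}|ij\rangle+\beta_{ij}|ji\rangle\quad(i\neq j),\qquad h|kk\rangle=\alpha_k|kk\rangle+\sum_{j\ne k}\delta_{jk}|jj\rangle .$$

Sanatani, Shiraishi and Ishii [19, Theorem 1] proved that a Hermitian $h$ is the derivative at zero of a regular solution of (1) whenever it satisfies the Reshetikhin condition

$$[h_{12}+h_{23},[h_{12},h_{23}]]=X_{23}-X_{12}\quad\text{for some }X.$$

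Such a solution is determined by $h$ up to a scalar factor. Indeed, if two solutions first differ by $u^nW$ with $n\ge2$, then (1) gives $(u^n+v^n-w^n)(W_{12}-W_{23})=0$. So $W$ is a scalar and can be absorbed in the normalization.

Suppose that $h$ commutes with $G\otimes G$ for every diagonal matrix of signs $G$. Conjugation by $G\otimes G$ then multiplies $\check R$ by a scalar, which equals 1 by taking traces. Hence $\check R$ has the shape (2).

It follows that Table 1, with the equivalences of Section 1, contains every Hermitian $h$ with $N\geq3$ that conserves colours modulo two, has non-zero exchange amplitudes and satisfies the Reshetikhin condition.

## References

1. C. N. Yang, Phys. Rev. Lett. 19 (1967) 1312.
2. R. J. Baxter, Ann. Phys. 70 (1972) 193.
3. A. B. Zamolodchikov, Al. B. Zamolodchikov, Ann. Phys. 120 (1979) 253.
4. R. S. Vieira, *Solving and classifying the solutions of the Yang-Baxter equation through a differential approach. Two-state systems*, JHEP 10 (2018) 110, arXiv:1712.02341.
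5. K. Sogo, M. Uchinami, Y. Akutsu, M. Wadati, Prog. Theor. Phys. 68 (1982) 508.
6. Sh. Khachatryan, A. Sedrakyan, J. Stat. Phys. 150 (2013) 130.
7. M. de Leeuw, A. Pribytok, P. Ryan, *Classifying integrable spin-1/2 chains with nearest neighbour interactions*, arXiv:1904.12005.
8. L. Corcoran, M. de Leeuw, *All regular $4\times4$ solutions of the Yang-Baxter equation*, arXiv:2306.10423.
9. R. S. Vieira, *Fifteen-vertex models with non-symmetric $R$ matrices*, arXiv:1908.06932.
10. M. Idzumi, T. Tokihiro, M. Arai, J. Phys. I France 4 (1994) 1151.
11. R. A. Pimenta, M. J. Martins, *The Yang-Baxter equation for PT invariant nineteen vertex models*, arXiv:1010.1274.
12. P. Martin, E. C. Rowell, *Classification of spin-chain braid representations*, arXiv:2112.04533.
13. J. H. H. Perk, C. L. Schultz, *New families of commuting transfer matrices in q-state vertex models*, Phys. Lett. A 84 (1981) 407.
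14. V. A. Fateev, Sov. J. Nucl. Phys. 33 (1981) 761.
15. K. Motegi, *Elliptic solutions to the classical and quantum Yang-Baxter equations on $\mathbb C^{2|2}$*, arXiv:2612.10169.
16. V. F. R. Jones, *Baxterization*, Int. J. Mod. Phys. B 4 (1990) 701.
17. S. Majid, M. Markl, Math. Proc. Cambridge Philos. Soc. 119 (1996) 139.
18. F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010, Chapters 22–23.
19. M. Sanatani, N. Shiraishi, F. Ishii, *A simple necessary and sufficient condition for Yang-Baxter integrability*, arXiv:2607.29660.
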